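\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\dimv}{{\bf dim}\,}
\newcommand{\Fl}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
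\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title[Smooth loci and rigid representations]
{Degenerate flag varieties: smooth loci and rigid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a projective and $I$ an injective representation of an acyclic quiver. We prove that
the smooth locus of the scheme $\Gr_{\dimv P}(P\oplus I)$ is stratified, along its main component,
by rigid representations. This yields closed formulas for the Poincar\'e polynomials of the smooth
loci of all degenerate partial flag varieties of type A and of all linear degenerations of PBW type.
The theorem of Cerulli Irelli, Feigin and Reineke on Schr\"oder numbers is the case of complete
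degenerate flags, where we also find the equivariant cohomology ring. We show that the range is
optimal in two directions: for all other Dynkin quivers, and for all other flat irreducible linear
degenerations of the complete flag variety, the smooth locus has odd cohomology.
\end{abstract}

\maketitle

\section{Introduction}
The degenerate flag variety $\Fl^a_{n+1}$ of \cite{Fe} is a flat degeneration of $SL_{n+1}/B$,
singular for $n\ge2$. It is a Schubert variety \cite{CL}, and it is also the quiver Grassmannian
$\Gr_{\dimv A}(A\oplus A^*)$, where $A$ is the path algebra of the equioriented quiver of type $A_n$
\cite{CFR1}. Cerulli Irelli, Feigin and Reineke \cite{CFR2} determined its smooth torus fixed points.
By a recursion on these points they proved that the affine cells $C$ of the smooth locus satisfy
\begin{equation}\label{CFR}
\sum_C q^{\dim C}=q^{n(n-1)/2}r_n(q),
\end{equation}
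where $r_n(q)$ counts Schr\"oder paths by their diagonal steps.

The smoothness criterion has since been extended. A version for partial flags is stated in
\cite{CFR2}, and Di Trani \cite{DT} described the smooth fixed points of all the flat linear
degenerations introduced in \cite{CFFFR}. Feigin and Makhlin \cite{FM} matched the smooth fixed points of
$\Fl^a_{n+1}$ with the simple vertices of the FFLV polytope, and labeled those by non-crossing families
of intervals. As far as we know, no analogue of \eqref{CFR} was available for partial flags, for other
linear degenerations, or for the principal quiver Grassmannians of other quivers \cite{CFR1,CFR3}.
In this paper we derive such formulas from a structure theorem valid for all acyclic quivers.

Let $Q$ be an acyclic quiver, $P$ a projective and $I$ an injective representation, and
$X=\Gr_{\dimv P}(P\oplus I)$. The graphs of homomorphisms form an open subset $\Hom(P,I)\subset X$.
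Let $X^\sm$ be the set of smooth points of the scheme $X$ in the closure of this subset. For Dynkin
quivers $X$ is reduced and irreducible \cite[Theorem 1.1]{CFR1}, so $X^\sm$ is the whole smooth locus.
For $N\subset P\oplus I$ put $N_I=N\cap I$, let $N_P$ be the projection of $N$ to $P$, and put $Q_P=P/N_P$.
Recall that $T$ is rigid if $\Ext^1(T,T)=0$.

\begin{thm}\label{main}
Let $Q$ be any acyclic quiver.
\begin{enumerate}
\item A point $N\in X$ belongs to $X^\sm$ if and only if there is an exact sequence
\[
0\to N_I\to T\xrightarrow{\psi}T\to Q_P\to0
\]
with $T$ rigid and $\psi$ in the radical of $\End T$. The isomorphism class of $T$ is determined by $N$.
\item Let $T=\bigoplus V^{m_V}$ with $V$ indecomposable, and let $X_T$ be the set of points giving $T$.
If $X_T$ is non-empty, it is smooth, irreducible and locally closed of codimension $\sum m_V^2$.
Its closure in $X^\sm$ is the union of the $X_{T'}$ such that $T$ is a direct summand of $T'$.
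\item Along $X_T$, this stratification is smoothly equivalent to the stratification of
$\prod_V\Mat_{m_V\times m_V}$ by ranks near the origin.
\end{enumerate}
\end{thm}

Our next result concerns the degenerate partial flag variety $\Fl^a_\bd$ of $\mathfrak{sl}_m$, where
$0=d_0<d_1<\dots<d_n<d_{n+1}=m$. Put $c_i=d_i-d_{i-1}$. We say that two intervals $[i,j]$, $[k,l]$
in $[1,n]$ \emph{cross} if $i<k\le j+1\le l$, possibly after exchanging them. We write
$\cP(Z)=\sum_k\dim H^{2k}(Z,\mathbb Q)u^k$, and $\qb{a}{b}$ for the Gaussian binomial coefficient in $u$,
which is zero unless $0\le b\le a$.

\begin{thm}\label{partial}
The smooth locus of $\Fl^a_\bd$ is paved by affine spaces, and
\[
\cP\bigl((\Fl^a_\bd)^\sm\bigr)=\sum_F\ \prod_{[i,j]\in F}\left(\qb{c_i+c_{j+1}}{c_i}-1\right),
\]
where $F$ runs over all sets of pairwise non-crossing intervals in $[1,n]$.
\end{thm}

For complete flags every factor equals $u$, and we recover \eqref{CFR}. Theorem \ref{partial} is a case
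of Theorem \ref{alle}, which gives a positive formula for $\Gr_\be(P\oplus I)$ in equioriented type A with
arbitrary $\be$. This covers the whole PBW locus of \cite{CFFFR}, from the classical flag variety
to $\Fl^a_{n+1}$. For an arbitrary Dynkin quiver, Theorem \ref{dynkin} computes the $E$-polynomial and the
Euler characteristic of the smooth locus of $\Gr_{\dimv A}(A\oplus A^*)$.

It is natural to hope that the smooth locus is always paved by cells. This is false, and the exact range
is as follows.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $A$ be the path algebra of a connected Dynkin quiver $Q$. The smooth locus of
$\Gr_{\dimv A}(A\oplus A^*)$ has no odd rational cohomology if and only if $Q$ is equioriented of type A.
\item The smooth locus of a flat irreducible linear degeneration of $SL_{n+1}/B$ has no odd rational
cohomology if and only if the degeneration lies in the PBW locus.
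\end{enumerate}
\end{thm}

Finally, in the original case we refine \eqref{CFR} to a description of the cohomology ring. Let
$\bT=(\bC^*)^{2n}$ scale the summands $P_i$ of $A$ and $I_j$ of $A^*$ by characters $\varepsilon_i$ and $\eta_j$.

\begin{thm}\label{ring}
The complement of the open cell in $(\Fl^a_{n+1})^\sm$ is a simple normal crossing divisor with components
$D_{ij}$, $1\le i\le j\le n$. Its strata are affine cells labeled by the non-crossing sets of intervals.
The ring $H^*_\bT((\Fl^a_{n+1})^\sm,\bZ)$ is generated over $\bZ[\varepsilon,\eta]$ by the classes
$x_{ij}=[D_{ij}]$, with defining relations $x_{ij}x_{kl}=0$ for crossing intervals and
\begin{equation}\label{hook}
x_{ij}\Bigl(x_{ij}+\sum_{l>j}x_{il}+\sum_{k<i}x_{kj}-\varepsilon_i+\eta_j\Bigr)=0 .
\end{equation}
Setting $\varepsilon=\eta=0$ gives the ordinary cohomology ring.
\end{thm}

Thus the Schr\"oder numbers appear because the dual complex of the boundary is the positive part of the
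cluster complex \cite{MRZ}. An ambient desingularization with one divisor for each interval was
constructed in \cite{FF}; we do not use it. Our charts are quiver analogues of Rosenbrock's system
matrices \cite{Ro}, and the use of two-term complexes of rigid modules comes from tilting theory
\cite{HR,AIR}.

We do not compute the Betti numbers in the cases where Theorem \ref{sharp} produces odd cohomology. Nor do
we compute the terms of positive degree in $t$ of the $q,t$-Genocchi polynomials of \cite{CFR2}, which
concern singular points.

The text is arranged as follows.\\
Section 2 collects the facts on quivers that we need.\\
Section 3 constructs the charts and proves Theorem \ref{main}.\\
Section 4 computes the Poincar\'e polynomials and proves Theorem \ref{partial}.\\
Section 5 proves Theorem \ref{sharp}.\\
Section 6 proves Theorem \ref{ring}.

\section{Quiver Grassmannians and rigid representations}
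We work over $\bC$. For Dynkin quivers we also use finite fields, in order to count points.

\subsection{Representations.}\label{reps}
We write $S_i$, $P_i$, $I_i$ for the simple, projective and injective indecomposables,
$[U,V]=\dim\Hom(U,V)$, and $\langle\cdot,\cdot\rangle$ for the Euler form. The $S_i$-isotypic parts of the top
and of the socle are denoted by $\tp_i$ and $\soc_i$. Since $\Ext^2=0$, the functor $\Ext^1(Z,-)$ is right exact.
Moreover, $\Ext^1(U,V)=0$ implies $\Ext^1(U',V')=0$ for every subrepresentation $U'$ of $U$ and every
quotient $V'$ of $V$. In particular, $Z^\perp=\{V:\Ext^1(Z,V)=0\}$ is a torsion class containing the injectives.

Let $T_0=\bigoplus V^{a_V}$ and $T_1=\bigoplus V^{b_V}$ be decompositions into indecomposables. Modulo the
radical of the category, a map $\psi:T_1\to T_0$ is given by scalar matrices $\psi_V$ of size $a_V\times b_V$.
We call $\psi$ \emph{radical} if all $\psi_V$ vanish. By Gaussian elimination,
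\begin{equation}\label{gauss}
\psi\simeq\psi'\oplus\mathrm{id}_Z,\qquad \psi'\text{ radical},\quad Z=\bigoplus V^{\operatorname{rk}\psi_V}.
\end{equation}

Suppose that $Q$ is Dynkin. Then indecomposables have only scalar endomorphisms, and they can be ordered so
that non-zero radical maps go strictly forward. A rigid representation is determined by its dimension vector.
We also use the following facts of tilting theory (see \cite{HR} and \cite[Chapter VI]{ASS}). Here $\Fac T$
is the class of quotients of powers of $T$, and $\add T$ is the class of their direct summands.
\begin{itemize}
\item If $T$ is rigid, then $\Fac T$ is a torsion class.
\item A torsion class $\cT$ containing the injectives equals $\Fac U=U^\perp$ for a tilting representation $U$.
Every $V\in\cT$ has a resolution $0\to U_1\to U_0\to V\to0$ with $U_0,U_1\in\add U$.
\end{itemize}
It follows that every $Z$ with $\cT\subset Z^\perp$ has a coresolution $0\to Z\to U^0\to U^1\to0$ in $\add U$.
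Indeed, take the universal extension with $U^1\in\add U$ and $U^0\in U^\perp$. Then $\cT\subset(U^0)^\perp$,
so the resolution of $U^0$ splits.

\subsection{Quiver Grassmannians.}
Let $X=\Gr_\be(M)$ and $D=\langle\be,\dimv M-\be\rangle$. Every component of $X$ has dimension at least $D$.
The tangent space at $N$ is $\Hom(N,M/N)$, of dimension $D+\dim\Ext^1(N,M/N)$ (see \cite[Section 2]{CFR1}).
Following \cite{CDE}, we call
\[
X^\tr=\{N\in X:\ \Ext^1(N,M/N)=0\}
\]
the \emph{transverse locus}. It is open and smooth of pure dimension $D$. A smooth point on a component of
dimension $D$ is transverse. Hence $X^\tr$ is the smooth locus whenever $\dim X=D$.

Until the end of Section 4 we take $M=P\oplus I$, with $\be$ arbitrary unless stated otherwise. Since $N_P$ is
projective and $I/N_I$ is injective, we have $N\simeq N_P\oplus N_I$ and $M/N\simeq Q_P\oplus I/N_I$.
Therefore, as observed in \cite{CFR2},
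\begin{equation}\label{ext}
\Ext^1(N,M/N)\simeq\Ext^1(N_I,Q_P).
\end{equation}
The points with given subrepresentations $N_P\subset P$ and $N_I\subset I$ correspond to the graphs of maps
$N_P\to I/N_I$. Every such map is induced by a map $P\to I$. So these points form one orbit of the group
$\Hom(P,I)\subset\Aut M$.

\subsection{The equioriented quiver.}
Let $Q$ be $1\to2\to\dots\to n$, and let $R_{ij}$ be the indecomposable supported on $[i,j]$. Then $P_i=R_{in}$,
$I_j=R_{1j}$, and
\[
\Hom(R_{ij},R_{kl})\ne0\iff k\le i\le l\le j,\qquad
\Ext^1(R_{ij},R_{kl})\ne0\iff i<k\le j+1\le l .
\]
The non-zero spaces are one-dimensional. So a representation is rigid exactly when the supports of its
summands do not cross. By \cite[Section 2]{CFR1},
\begin{equation}\label{Fld}
\Fl^a_\bd\simeq\Gr_{\dimv P}(P\oplus I),\qquad P=\bigoplus_iP_i^{c_i},\quad I=\bigoplus_jI_j^{c_{j+1}}.
\end{equation}
The next lemma adapts the cell decomposition of \cite{CFR1}.

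\begin{lem}\label{pave}
For the equioriented quiver, $X^\tr$ is paved by affine spaces, and $|X^\tr(\bF_q)|=q^D\cP(X^\tr)$ at $u=q^{-1}$.
\end{lem}
\begin{proof}
All arrows of $I$ are surjective. So the subrepresentations of $I$ correspond to chains $V_1\subset\dots\subset V_n$
in the space $W$ of $I$ at the first vertex, where $V_i$ contains the kernel of the map to the $i$-th vertex.
The group $\Aut I$ is the parabolic subgroup of $GL(W)$ preserving these kernels. A maximal unipotent subgroup of
it therefore has finitely many orbits on subrepresentations, and they are Schubert cells. The same holds for
$P$, using the last vertex.

These two groups and $\Hom(P,I)$ generate a unipotent group with finitely many orbits on $X$. Each orbit is an
affine space, fibred over a product of two Schubert cells with fibre $\Hom(N_P,I/N_I)$. It contains exactly one
coordinate subrepresentation. Its dimension, and whether it lies in $X^\tr$, do not depend on the field.
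As $X^\tr$ is smooth of pure dimension $D$, its cells of codimension $k$ give a basis of $H^{2k}$.
\end{proof}

\section{The stratification}
\subsection{Charts.}
Fix $T_0$ and $T_1$ such that $T_0\oplus T_1$ is rigid and $\dimv T_1-\dimv T_0=\be-\dimv P$.
Let $Y=Y(T_1,T_0)$ be the set of maps
\[
\Lambda=\begin{pmatrix}\xi&\iota\\ \pi&\psi\end{pmatrix}:\ P\oplus T_1\longrightarrow I\oplus T_0
\]
whose bottom row $\lambda=(\pi,\psi)$ is surjective and whose right column $\kappa:T_1\to I\oplus T_0$ is injective.
This is an open subset of a vector space. Put $K=\ker\lambda$, so that $\dimv K=\be$. Since $\kappa$ is injective,
the map $(p,t)\mapsto(p,\xi p+\iota t)$ embeds $K$ into $M$. We obtain a morphism
\[
\Phi:Y\to X,\qquad \Phi(\Lambda)=\{(p,\xi p+\iota t):\ \pi p+\psi t=0\}.
\]

\begin{lem}\label{chart}
\begin{enumerate}
\item Let $N\in X$ and $\psi:T_1\to T_0$. Then $N=\Phi(\Lambda)$ for some $\Lambda\in Y$ with lower right entry $\psi$
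if and only if $N_I\simeq\ker\psi$ and $Q_P\simeq\coker\psi$.
\item The image of $\Phi$ lies in $X^\tr$, and $\Phi$ is a smooth morphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $N=\Phi(\Lambda)$, then $N_I=\iota(\ker\psi)$ and $N_P=\pi^{-1}(\operatorname{im}\psi)$. This gives the two
isomorphisms. Conversely, lift $P\to Q_P\simeq\coker\psi$ to $\pi:P\to T_0$, and extend $\ker\psi\simeq N_I\subset I$
to $\iota:T_1\to I$. For any $\xi$ we get a point of $Y$ whose image has the required $N_P$ and $N_I$. Changing $\xi$
moves the image by the group $\Hom(P,I)$, so some $\xi$ gives $N$.

(2) From $\Ext^1(T_1,T_0)=0$ we get $\Ext^1(\ker\psi,\coker\psi)=0$. By \eqref{ext}, the point $N=\Phi(\Lambda)$ is
transverse. It remains to prove that $d\Phi$ is surjective.

Put $E=P\oplus T_1$, $E'=I\oplus T_0$ and $L=\coker\kappa$. The map
\[
\theta:M\to L,\qquad (p,i)\mapsto[(i-\xi p,-\pi p)]
\]
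has kernel $N$. By dimensions it identifies $M/N$ with $L$. A first order deformation of $(p,t)\in K$ along
$\dot\Lambda$ satisfies $\Lambda(\dot p,\dot t)+\dot\Lambda(p,t)=(\dot\imath,0)$, where $(\dot p,\dot\imath)$ is the
variation of its image in $M$. Thus $\theta(\dot p,\dot\imath)=[\dot\Lambda(p,t)]$. In other words, $d\Phi$ is the
composition
\[
\Hom(E,E')\to\Hom(K,E')\to\Hom(K,L).
\]
The first map is onto because $\Ext^1(T_0,E')=0$. The second is onto because $\Ext^1(K,T_1)$ is a quotient of
$\Ext^1(E,T_1)=0$.
\end{proof}

\subsection{The fibres.}
Let $Y^\rad\subset Y$ be the locus where $\psi$ is radical.

\begin{dfn}
A pair $(T_1,T_0)$ as above is \emph{admissible} if $T_1$ is a quotient of $T_0^r\oplus J$ for some $r$ and some
injective $J$.
\end{dfn}

If $\be=\dimv P$, then $(T,T)$ is admissible for every rigid $T$.

\begin{lem}\label{nak}
Let $(T_1,T_0)$ be admissible and let $\psi:T_1\to T_0$ be radical. If $\Ext^1(Z,\coker\psi)=0$, then
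$\Ext^1(Z,T_0\oplus T_1)=0$.
\end{lem}
\begin{proof}
We have an exact sequence $T_0^r\oplus J\to T_0\to\coker\psi\to0$ whose first map is radical. Apply $\Ext^1(Z,-)$.
We find that the $\End T_0$-module $\Ext^1(Z,T_0)$ equals its own radical, so it is zero. Then $\Ext^1(Z,T_1)=0$,
because $T_1$ is a quotient of $T_0^r\oplus J$.
\end{proof}

Let $\Gamma$ be the group of pairs
\[
G=\begin{pmatrix}1&\beta\\0&g\end{pmatrix}\in\Aut(I\oplus T_0),\qquad
H=\begin{pmatrix}1&0\\ \alpha&h\end{pmatrix}\in\Aut(P\oplus T_1).
\]
It acts on $Y^\rad$ by $\Lambda\mapsto G\Lambda H^{-1}$, and $\Phi$ is constant on its orbits.

\begin{prop}\label{fibre}
Non-isomorphic admissible pairs have disjoint sets $\Phi(Y^\rad)$. For an admissible pair, the non-empty fibres of
$\Phi$ on $Y^\rad$ are single $\Gamma$-orbits, and each stabilizer is in bijection with $\Hom(T_0,T_1)$.
\end{prop}
\begin{proof}
Suppose that $\Lambda\in Y^\rad(T_1,T_0)$ and $\Lambda'\in Y^\rad(T_1',T_0')$ have the same image $N$. Since $Q_P$ is a
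quotient of $T_0$, we have $\Ext^1(T_0,Q_P)=0$. Lemma \ref{nak}, applied to $\psi'$, gives $\Ext^1(T_0,T_1')=0$. Hence
every map $K\to T_1'$ extends to $P\oplus T_1$.

The isomorphism $K\simeq N\simeq K'$ commutes with the projections to $P$. So it extends to a map
\[
H=\begin{pmatrix}1&0\\ \alpha&h\end{pmatrix}:P\oplus T_1\to P\oplus T_1'.
\]
In the same way its inverse extends to a map $H'$. The difference $H'H-1$ vanishes on $K$ and has zero first row.
It therefore equals $\binom0s\lambda$ for some $s:T_0\to T_1$. Thus $h'h=1+s\psi$, which is invertible because $\psi$
is radical. By symmetry $hh'$ is invertible. So $h$ and $H$ are isomorphisms.

The maps $\lambda'H$ and $\lambda$ are surjective with the same kernel. Hence $\lambda'H=g\lambda$ for an isomorphism
$g:T_0\to T_0'$. The first rows of $\Lambda'H$ and $\Lambda$ agree on $K$, so they differ by $\beta\lambda$ for some
$\beta:T_0\to I$. We obtain $\Lambda'H=G\Lambda$. This proves the claims on disjointness and on orbits.

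If $(G,H)$ fixes $\Lambda$, then $H$ preserves $K$ and induces the identity on $N$. So $H=1+\binom0s\lambda$ for a
unique $s\in\Hom(T_0,T_1)$. Conversely, for any $s$ this $H$ is invertible, and $\Lambda H=G\Lambda$ holds exactly for
$\beta=\iota s$ and $g=1+\psi s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Now $\be=\dimv P$. Suppose that the exact sequence in part (1) exists. By Lemma \ref{chart}, the point $N$ is smooth
and lies in $\Phi(Y(T,T))$. On the dense open subset of $Y(T,T)$ where $\psi$ is invertible, $\Phi(\Lambda)$ is the graph
of $\xi-\iota\psi^{-1}\pi$. So $N\in X^\sm$.

Conversely, let $N\in X^\sm$. The closure of $\Hom(P,I)$ is a component of dimension $D$, so $\Ext^1(N_I,Q_P)=0$.
Choose a formal arc in $X$ through $N$ with generic point in $\Hom(P,I)$. It is given by a subrepresentation
$\mathcal N\subset M[[z]]$ over $\bC[[z]]$ with $\mathcal N/z\mathcal N=N$. The projection $\mathcal N\to P[[z]]$ is
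injective, and its cokernel $T$ is finite-dimensional. The snake lemma for multiplication by $z$ gives
\[
\ker(z|_T)\simeq N_I,\qquad T/zT\simeq Q_P .
\]
The operator $z$ is nilpotent on $T$. The factors $z^kT/z^{k+1}T$ are quotients of $Q_P$, so $\Ext^1(N_I,T)=0$. The
factors $\ker z^{k+1}/\ker z^k$ embed into $N_I$, so $\Ext^1(T,T)=0$. By \eqref{gauss} we may cancel a direct summand
and make the map radical. The uniqueness of $T$ follows from Lemma \ref{chart} and Proposition \ref{fibre}.
This proves (1).

We now know that $X_T=\Phi(Y^\rad(T,T))$, so $X_T$ is irreducible if it is non-empty. Consider the two smooth morphisms
\begin{equation}\label{roof}
X^\sm\xleftarrow{\ \Phi\ }Y(T,T)\longrightarrow\prod_V\Mat_{m_V\times m_V},\qquad \Lambda\mapsto(\psi_V)_V .
\end{equation}
By \eqref{gauss}, $\Phi(\Lambda)$ lies in $X_{T'}$, where the multiplicity of $V$ in $T'$ is the corank of $\psi_V$.
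So the two stratifications have the same preimage, and $X_T$ corresponds to the origin. This is (3).

The images of the charts form an open cover of $X^\sm$. Local closedness, smoothness, codimension and closure
relations can all be checked after a smooth surjective pull-back. Hence (2) follows from the same properties of the
rank stratification. \qed

\begin{rem}
If $T$ is both a quotient of $P$ and a subrepresentation of $I$, then $X_T\ne\emptyset$, as one sees by taking $\psi=0$.
So every rigid representation occurs for large enough $P$ and $I$.
\end{rem}

\section{Smooth loci and Poincar\'e polynomials}
In this section $Q$ is Dynkin. Lemma \ref{chart}(1), the first claim of Lemma \ref{chart}(2), Lemma \ref{nak} and
Proposition \ref{fibre} are linear algebra, and they hold over $\bF_q$.

\subsection{Counting points.}
Put $u=q^{-1}$ and $(u)_m=(1-u)\cdots(1-u^m)$. For an admissible pair, let $\rho(T_1,T_0)$ be the proportion of
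triples $(\pi,\iota,\psi)$ over $\bF_q$, with $\psi$ radical, for which $\lambda$ is surjective and $\kappa$ is injective.

\begin{prop}\label{count}
Assume that $\be=\dimv P$, or that $Q$ is equioriented of type A. Then
\[
|X^\tr(\bF_q)|=q^D\sum_{(T_1,T_0)}\rho(T_1,T_0)\prod_V\frac{u^{a_Vb_V}}{(u)_{a_V}(u)_{b_V}},
\]
where the sum runs over the admissible pairs, with $T_0=\bigoplus V^{a_V}$ and $T_1=\bigoplus V^{b_V}$.
\end{prop}
\begin{proof}
We first show that the sets $\Phi(Y^\rad)$ cover $X^\tr$. Let $N$ be transverse, and let $\cT=\Fac U$ be the smallest
torsion class containing $Q_P$ and the injectives. By \eqref{ext}, $\cT\subset N_I^\perp$. Section \ref{reps} provides
exact sequences
\[
0\to N_I\to U^0\to U^1\to0,\qquad 0\to U_1\to U_0\to Q_P\to0
\]
with $U^0,U^1,U_0,U_1\in\add U$. Take the direct sum $U^0\oplus U_1\to U^1\oplus U_0$ and apply \eqref{gauss}. We obtain
a radical map $\psi:T_1\to T_0$ in $\add U$ with kernel $N_I$ and cokernel $Q_P$. By Lemma \ref{chart},
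$N\in\Phi(Y^\rad(T_1,T_0))$.

If $\be=\dimv P$, then $T_0$ and $T_1$ are rigid with the same dimension vector. They are isomorphic, so the pair is
admissible. In the equioriented case $P_1=I_n$ is projective and injective, so $T_0\oplus P_1$ is rigid. The torsion
class $\Fac(T_0\oplus P_1)$ contains $Q_P$ and all injectives. Hence it contains $\cT$, and in particular $T_1$. Again
the pair is admissible.

By Proposition \ref{fibre}, the sets $\Phi(Y^\rad)$ are disjoint, and each has $|Y^\rad|\,q^{[T_0,T_1]}/|\Gamma|$
points. Here
\begin{align*}
|Y^\rad|&=\rho(T_1,T_0)\,q^{[P,I]+[P,T_0]+[T_1,I]+[T_1,T_0]-\sum a_Vb_V},\\
|\Gamma|&=q^{[P,T_1]+[T_0,I]+[T_0,T_0]+[T_1,T_1]}\prod_V(u)_{a_V}(u)_{b_V}.
\end{align*}
Every bracket equals the corresponding value of the Euler form. With $\delta=\dimv T_1-\dimv T_0$, the brackets add up
to $\langle\dimv P+\delta,\dimv I-\delta\rangle=D$.
\end{proof}

\subsection{The equioriented quiver.}
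\begin{thm}\label{alle}
Let $Q$ be equioriented of type $A_n$, let $P=\bigoplus P_i^{p_i}$ and $I=\bigoplus I_j^{r_j}$, and let
$X=\Gr_\be(P\oplus I)$ with $\be$ arbitrary. Then $X^\tr$ is paved by affine spaces and
\[
\cP(X^\tr)=\sum_{a,b}\ \prod_{i\le j}u^{a_{ij}b_{ij}}
\qb{p_i+\sum_{l>j}(b_{il}-a_{il})}{a_{ij}}\qb{r_j+\sum_{k<i}(a_{kj}-b_{kj})}{b_{ij}}.
\]
The sum runs over the arrays $(a_{ij})$, $(b_{ij})$ of non-negative integers such that
\begin{enumerate}
\item the intervals $[i,j]$ with $a_{ij}+b_{ij}>0$ do not cross;
\item $\sum(b_{ij}-a_{ij})\dimv R_{ij}=\be-\dimv P$;
\item if $i>1$ and $b_{ij}>0$, then $a_{il}>0$ for some $l\ge j$.
\end{enumerate}
\end{thm}
\begin{proof}
The three conditions say that $T_0=\bigoplus R_{ij}^{a_{ij}}$ and $T_1=\bigoplus R_{ij}^{b_{ij}}$ form an admissible
pair. By Lemma \ref{pave} and Proposition \ref{count}, it suffices to compute $\rho$.

The map $\lambda$ is surjective if and only if it is surjective on every $\tp_i$. The map $\kappa$ is injective if and
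only if it is injective on every $\soc_j$. On $\tp_i$, the components of $\psi$ that contribute are
$R_{il}\to R_{ij}$ with $l>j$. On $\soc_j$, they are $R_{ij}\to R_{kj}$ with $k<i$. These $2n$ sets of coordinates are
pairwise disjoint. The coordinates of $\pi$ and $\iota$ involved in the different conditions are also disjoint.
So the $2n$ conditions are independent.

The matrix of $\lambda$ on $\tp_i$ has $a_{ij}$ rows for each $j$. These rows have arbitrary entries in the
$p_i+\sum_{l>j}b_{il}$ columns coming from $P$ and from the $R_{il}$ with $l>j$, and zeros elsewhere. Choose the rows in
order of decreasing $j$, so that the sets of available columns increase. Given that the earlier rows are independent,
the rows of block $j$ keep them independent with probability
\[
\prod_{s=0}^{a_{ij}-1}(1-u^{v-s})=(u)_{a_{ij}}\qb{v}{a_{ij}},\qquad v=p_i+\sum_{l>j}(b_{il}-a_{il}).
\]
In the same way, the matrix of $\kappa$ on $\soc_j$ has $b_{ij}$ columns for each $i$, with arbitrary entries in
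$r_j+\sum_{k<i}a_{kj}$ rows. Choosing the columns in order of increasing $i$ gives $(u)_{b_{ij}}$ times the second
binomial coefficient. The factors $(u)_{a_{ij}}(u)_{b_{ij}}$ cancel the denominators in Proposition \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Use \eqref{Fld}. Here $\dim X=D$, so $X^\tr$ is the smooth locus. Since $\be=\dimv P$, we have $T_0\simeq T_1$, that
is, $a=b$. Group the terms of Theorem \ref{alle} by the support $F$ of $a$. Each $[i,j]\in F$ contributes
\[
\sum_{a\ge1}u^{a^2}\qb{c_i}{a}\qb{c_{j+1}}{a}=\qb{c_i+c_{j+1}}{c_i}-1,
\]
by the $q$-Vandermonde identity.
\end{proof}

The interval $[1,n]$ crosses no other interval. This gives the following extension of the divisibility of $r_n(q)$ by
$1+q$.

\begin{cor}
The polynomial $\cP((\Fl^a_\bd)^\sm)$ is divisible by $\qb{c_1+c_{n+1}}{c_1}$, and the quotient has non-negative
coefficients.
\end{cor}

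\begin{example}
Send $[i,j]$ to the chord $(i,j+2)$ of an $(n+2)$-gon. Then $[1,n]$ becomes a side, and the other members of a
non-crossing set form a dissection. By the Kirkman--Cayley formula there are $\frac1{k+1}\binom nk\binom{n+k}k$
non-crossing sets of size $k$. This is also the number of Schr\"oder paths with $n-k$ diagonal steps. So if all $c_i$
equal $c$, the Poincar\'e polynomial is
\[
\sum_{k=0}^n\frac1{k+1}\binom nk\binom{n+k}k\left(\qb{2c}{c}-1\right)^k .
\]
For $c=1$ this is \eqref{CFR}, written in terms of codimensions.
\end{example}

\begin{example}
Take $n=3$, $P=P_1\oplus P_2$, $I=I_1\oplus I_3^2$ and $\be=(1,2,3)$. This PBW degeneration lies strictly between
$SL_4/B$ and $\Fl^a_4$. Theorem \ref{alle} gives $(1+u)^3(1+u+u^2)$.
\end{example}

\subsection{Arbitrary Dynkin quivers.}
Let $P=A=\bigoplus_iP_i$, $I=A^*=\bigoplus_iI_i$ and $\be=\dimv A$, so that $D=\dim A$. Let $T$ be rigid, with $|T|$
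pairwise non-isomorphic summands, each of multiplicity one. We call $T$ \emph{serial} if the following holds for each of
the functors $f=\tp_i$ and $f=\soc_i$. The summands $V$ with $f(V)\ne0$ satisfy $\dim f(V)=1$, and they can be arranged
in a chain $V_1\to\dots\to V_r$ of maps that are non-zero on $f$. Such an arrangement is unique, because radical maps go
forward.

Call each ordered pair $(V_k,V_{k+1})$ a \emph{link}. A pair that occurs in several chains is counted once. Put
\[
\nu(T)=\#\{\text{links}\}+\#\{\text{non-empty chains}\}-2|T|.
\]

\begin{thm}\label{dynkin}
Let $X=\Gr_{\dimv A}(A\oplus A^*)$ for a Dynkin quiver $Q$. Then $X_T\ne\emptyset$ if and only if $T$ is serial. The
complement of $\Hom(A,A^*)$ in $X^\sm$ is a simple normal crossing divisor. The $E$-polynomial of $X^\sm$ is
\[
\sum_{T\text{ serial}}q^{D-|T|-\nu(T)}(q-1)^{\nu(T)}.
\]
In particular, the Euler characteristic of $X^\sm$ is the number of serial $T$ with $\nu(T)=0$.
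\end{thm}
\begin{proof}
Let $T$ be rigid and $\psi$ radical. The map $\lambda$ is surjective if and only if, for every $i$, the space $\tp_iT$ is
spanned by the image of $\psi$ and by the image under $\pi$ of the line $\tp_iA$. The operator $\psi$ on $\tp_iT$ is
strictly block triangular with respect to the decomposition $\bigoplus_V(\tp_iV)^{m_V}$. If its cokernel has dimension at
most one, it is a single Jordan block. This forces all the non-zero spaces $(\tp_iV)^{m_V}$ to be one-dimensional.

In that case the condition says two things. The entries of $\psi$ next to the diagonal are non-zero, and $\pi(\tp_iA)$ has
a non-zero component in the first summand. The condition on $\kappa$ is dual. Every $V$ has a non-zero top, so all
$m_V\le1$. Thus $Y^\rad\ne\emptyset$ forces $T$ to be serial.

For non-isomorphic summands $V,W$ of $T$ we have $[V,W]+[W,V]\le1$. Indeed, this sum is the scalar product of two
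distinct roots. So for serial $T$ each link imposes the non-vanishing of one coordinate of $\psi$. Each non-empty chain
imposes the non-vanishing of one linear form in $\pi$ or $\iota$, and these forms are independent. Hence
$Y^\rad\ne\emptyset$ and $\rho(T,T)=(1-u)^{\nu(T)+2|T|}$. The normal crossing property follows from \eqref{roof}, where
all the matrices now have size one.

By Proposition \ref{count}, the term of $T$ has $q^Du^{|T|}(1-u)^{\nu(T)}$ points. This is an integer, so $\nu(T)\ge0$.
Seriality and $\nu$ depend on the ranks of finitely many integer matrices. So in large characteristic they are the same as
over $\bC$. By Katz's theorem \cite{K}, a polynomial that counts the points over all finite fields of large characteristic
is the $E$-polynomial.
\end{proof}

\begin{example}
For $1\to2\leftarrow3$, there are $19$ serial representations. The $E$-polynomial is $q^5+6q^4+8q^3+q^2-q$, and the Euler
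characteristic is $15$. For the equioriented quiver of type $A_3$ it is $22$.
\end{example}

\section{Odd cohomology}
The ``if'' parts of Theorem \ref{sharp} follow from Theorem \ref{alle}; for part (2) see below. For the converse we find
a torus-stable projective line whose two poles are singular and whose other points are smooth.

\begin{lem}\label{odd}
If a torus acts on a variety $Z$, and some connected component of the fixed locus is isomorphic to $\bC^*$, then $Z$ has
non-zero odd rational cohomology.
\end{lem}
\begin{proof}
Otherwise the equivariant cohomology of $Z$ is even. By the localization theorem \cite{H}, it becomes isomorphic to that
of the fixed locus after inverting the non-zero characters. These have even degree. So the fixed locus has no odd
cohomology, a contradiction.
\end{proof}

Our tori act by scalars on direct summands of $M$. The fixed locus in $\Gr_\be(M)$ is then a disjoint union of products of
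quiver Grassmannians of the weight spaces. If a weight space has dimension at most one at each vertex, its non-empty quiver
Grassmannians are points.

\subsection{Other quivers.}
Suppose that the connected Dynkin quiver $Q$ is not equioriented of type A. Then some vertex has two incoming or two
outgoing arrows. The duality $N\mapsto(M/N)^*$ identifies the varieties for $Q$ and for its opposite. So we may assume that
$Q$ contains $1\to2\leftarrow3$. Let the torus scale $P_1\oplus P_3$ and each of the remaining indecomposable summands of
$A\oplus A^*$ independently.

Consider the points $N=N_P\oplus N_I$ such that $N_I=\soc(I_1\oplus I_2\oplus I_3)$, the subrepresentation $N_P$ contains all
$P_k$ with $k\ne1,3$, and $Q_P$ has the dimension vector of $S_1\oplus S_2\oplus S_3$. They form a component of the fixed
locus. This component is the line $\bP^1$ of one-dimensional quotients of the plane $(P_1\oplus P_3)_2$.

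The space $\Ext^1(S_k,Q_P)$ is the cokernel of $(Q_P)_k\to\bigoplus_{k\to l}(Q_P)_l$. By \eqref{ext}, the point $N$ is smooth
if and only if both arrows $1\to2$ and $3\to2$ are non-zero on $Q_P$. This removes exactly two points of the line.
Lemma \ref{odd} now proves Theorem \ref{sharp}(1).

\subsection{Other linear degenerations.}
We recall the classification from \cite[Theorems A, B and Section 4]{CFFFR}. A flat irreducible linear degeneration is
$X=\Gr_{(1,\dots,n)}(M)$, where $M$ has a basis $w_1,\dots,w_{n+1}$ at every vertex. Each of the maps $f_1,\dots,f_{n-1}$ of
$M$ is either the identity or the projection along a basis vector. The scheme $X$ is reduced of dimension $D$, so its smooth
locus is $X^\tr$.

Call the summand of $M$ spanned by the copies of $w_s$ the \emph{row} $s$, and say that it is \emph{cut} at $c$ if $f_cw_s=0$.
The PBW locus is the case where no row is cut twice. Then $M$ has the form $P\oplus I$, and Theorem \ref{alle} applies.

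Suppose instead that a row $r$ is cut at least twice. Let $j<i$ be its first two cuts, so that it has a summand $R=R_{j+1,i}$.
Choose an uncut row $r'\simeq R_{1n}$. To the other $n-1$ rows we assign distinct numbers
$\tau_s\in\{1,\dots,n+1\}\setminus\{j,i+2\}$ as follows. If the first cut of the row $s$ is $c$, put $\tau_s=c+1$, except that we
replace the value $j$ by $1$ and the value $i+2$ by $i+1$. The values $1$ and $i+1$ are free, since $c\ne0,i$. The uncut rows
receive the remaining numbers. For every cut row we then have $\tau_s\le c+1$.

For $[x:y]\in\bP^1$, define $N\in X$ by letting $N_k$ be spanned by the $w_s$ with $\tau_s\le k$, together with
\[
\begin{array}{c|c|c|c|c}
k<j&k=j&j<k\le i&k=i+1&k\ge i+2\\ \hline
\text{nothing}&w_r&xw_r+yw_{r'}&w_{r'}&w_r,\ w_{r'}
\end{array}
\]
Let the torus scale $R$ and the row $r'$ by one character, and all other indecomposable summands independently. These points
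form a component of its fixed locus, namely $\Gr_{\dimv R_{j+1,n}}(R\oplus R_{1n})\simeq\bP^1$.

If $x=0$, then $S_j$ is a summand of $N$ and $R$ is a summand of $M/N$. Since $\Ext^1(S_j,R)\ne0$, the point is singular.

Let $x\ne0$. A row $s\ne r,r'$ contributes $R_{1,\tau_s-1}$ to $M/N$. The rows $r$ and $r'$ contribute
$R_{1,j-1}\oplus R_{1i}\oplus S_{i+1}$. So $M/N$ is the direct sum of $S_{i+1}$ and an injective representation. Therefore
\[
\dim\Ext^1(N,M/N)=\dim\Ext^1(N,S_{i+1})=\dim\ker(f_i|_{N_i}),
\]
which vanishes if and only if $y\ne0$. The smooth part of the line is thus $\bC^*$, and Lemma \ref{odd} proves
Theorem \ref{sharp}(2). \qed

\section{The cohomology ring}
In this section $X=\Fl^a_{n+1}$, and we prove Theorem \ref{ring}.

\subsection{Cells and fixed points.}
For a non-crossing set $F$ put $T_F=\bigoplus_{[i,j]\in F}R_{ij}$ and $X_F=X_{T_F}$. Define $\Lambda_F\in Y^\rad(T_F,T_F)$ by
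giving it the following non-zero components, and no others:
\begin{itemize}
\item for each $i$, the surjections along the chain that starts with $P_i$ and continues with the summands $R_{il}$ of $T_F$
in order of decreasing length;
\item for each $j$, the inclusions along the chain of the summands $R_{kj}$ of $T_F$ in order of increasing length, followed
by the inclusion of the longest one into $I_j$.
\end{itemize}
Then $\lambda$ is surjective on tops and $\kappa$ is injective on socles. So $X_F$ is non-empty.

The stratum of $N$ depends only on the isomorphism classes of $N_I$ and $Q_P$. Hence each stratum is a union of the cells of
Lemma \ref{pave}. By Theorem \ref{partial}, the number of cells in $X^\sm$ equals the number of sets $F$. So the $X_F$ are
exactly the cells, and each contains a single $\bT$-fixed point $p_F$.

Let $D_{ij}$ be the closure of $X_{R_{ij}}$ in $X^\sm$. By Theorem \ref{main}, these are smooth divisors with normal crossings.
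Two of them are disjoint if their intervals cross, and the closure of $X_F$ is the intersection of the $D_{ij}$ with
$[i,j]\in F$. Consequently the monomials $x_F=\prod_{[i,j]\in F}x_{ij}$ form a basis of $H^*_\bT(X^\sm,\bZ)$ over
$\bZ[\varepsilon,\eta]$. Since this module is free, the localization theorem shows that restriction to the fixed points is
injective.

\subsection{The relations.}
It suffices to check \eqref{hook} at each point $p_F$. If $[i,j]\notin F$, then $x_{ij}$ restricts to zero and there is nothing
to prove.

For $[i,j]\in F$, let $\bT$ act on the summand $R_{ij}$ of $T_0=T_F$ by a character $\chi^0_{ij}$, and on the summand $R_{ij}$ of
$T_1=T_F$ by a character $\chi^1_{ij}$. We define these by descending induction on the length:
\begin{itemize}
\item $\chi^0_{ij}=\chi^1_{il}$ for the least $l>j$ with $[i,l]\in F$, and $\chi^0_{ij}=\varepsilon_i$ if there is none;
\item $\chi^1_{ij}=\chi^0_{kj}$ for the greatest $k<i$ with $[k,j]\in F$, and $\chi^1_{ij}=\eta_j$ if there is none.
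\end{itemize}
Then $\bT$ acts on $Y(T_F,T_F)$ by conjugation, the map $\Phi$ is equivariant, and $\Lambda_F$ is fixed. Thus
$\Phi(\Lambda_F)=p_F$.

By \eqref{roof}, the divisor $\Phi^{-1}(D_{ij})$ has the equation $\psi_{R_{ij}}=0$. So the restriction of $x_{ij}$ to $p_F$,
which is the weight of the normal line, equals $\chi^0_{ij}-\chi^1_{ij}$. The two sums in \eqref{hook} now telescope at $p_F$:
\[
\sum_{l>j}x_{il}=\varepsilon_i-\chi^0_{ij},\qquad \sum_{k<i}x_{kj}=\chi^1_{ij}-\eta_j .
\]
Adding $x_{ij}=\chi^0_{ij}-\chi^1_{ij}$ gives $\varepsilon_i-\eta_j$. This proves \eqref{hook}.

Finally, \eqref{hook} rewrites $x_{ij}^2$ in terms of $x_{ij}$ and of its products with variables of longer intervals. Each
such step either lowers the degree in $x$ of a monomial, or keeps the degree and increases the total length of its intervals.
So the process terminates, and the ring given by our relations is spanned by the monomials $x_F$. These map to a basis of
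$H^*_\bT(X^\sm,\bZ)$, so there are no further relations. The statement on ordinary cohomology follows because $X^\sm$ has no
odd cohomology. \qed

\end{document}
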